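# A short proof that the super alternative Daugavet property excludes the CPCP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Langemets, Lõo, Martín, Perreau and Rueda Zoca proved that a Banach space of dimension at least two with the super alternative Daugavet property fails the convex point of continuity property and has a rough norm. We prove this in a few lines from the Hahn–Banach, Banach–Alaoglu and Krein–Milman theorems, with no separable reduction. We also shorten the proof of their renorming theorem. A final section answers three of their questions.

## 1. Known results and what is new

Let $X$ be a real or complex Banach space, with unit ball $B_X$ and unit sphere $S_X$. Let $\mathbb T$ be the set of scalars of modulus one. An *open subset of $B_X$* always means a relatively weakly open one. A *slice of $B_{X^*}$* is a set
$$S(x,\delta)=\{g\in B_{X^*}:\operatorname{Re}g(x)>1-\delta\},\qquad x\in S_X,\ \delta>0.$$

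The space $X$ has the *super alternative Daugavet property* (super ADP) if
$$\sup\{\|x+\theta u\|:u\in U,\ \theta\in\mathbb T\}=2$$
for every $x\in S_X$ and every open $U\subset B_X$ that meets $S_X$. It has the *convex point of continuity property* (CPCP) if every nonempty closed bounded convex set has a point with relative weak neighbourhoods of arbitrarily small diameter.

The main structural theorem of [1] is the following.

**Theorem A** ([1, Theorems 3.9 and 3.10]). *Let $X$ have the super ADP and let $\dim X\ge2$.*

*(i) $X$ fails the CPCP. Hence it fails the point of continuity property and the Radon–Nikodým property.*

*(ii) For every slice $S$ of $B_{X^*}$ and every $f\in S$, we have $\sup_{g\in S}\|g-f\|\ge1$. Hence the norm is $1$-rough and $X$ is not Asplund.*

Here we use, as in [1], that a norm is $\rho$-rough exactly when all slices of $B_{X^*}$ have diameter at least $\rho$ [2, Proposition I.1.11]. A rough norm is nowhere Fréchet differentiable.

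The same paper separates the super ADP from the Daugavet property.

**Theorem B** ([1, Theorem 3.3]). *Every space with the Daugavet property has an equivalent norm that has the super ADP and fails the Daugavet property.*

### Previous proofs

The substantial part of Theorem A is (i). Its proof in [1] has four stages.

1. Finite-dimensional spaces are excluded by a result on spear vectors.
2. Separable spaces are handled by Mazur's theorem on Gâteaux differentiability and the weak density of points of continuity under the CPCP.
3. The super ADP is shown to pass to almost isometric ideals, using the extension theorem of Abrahamsen, Lima and Nygaard [3].
4. Abrahamsen's theorem [4] supplies a separable almost isometric ideal.

Lõo and Perreau [5, Theorem 1.5] later showed, for real scalars, that the ball of an infinite-dimensional super ADP space has no countable weak $\pi$-base. This gives another route to stage 2. For their nonseparable conclusion, that such a space contains $\ell_1$, they use the same separable reduction.

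Theorem B has two proofs in [1]. One adds a spike to the ball and constructs a net of almost norming functionals. The other [1, Example 5.15] combines a result on $\ell_1$-sums with the theorem that hyperplanes inherit the Daugavet property.

### What is new

**Section 2 is a complete proof of Theorem A.** All four stages above are replaced by one inequality, (2) below. Separability was needed in [1] to obtain a smooth point. An extreme point of $B_{X^*}$ does the same job and always exists. The proof also exhibits an explicit convex set with no point of continuity.

Testing against extreme functionals through Choquet's lemma is an idea from the theory of numerical index one and of spear sets [6], [7, Chapter 2]. Inequality (2) is a quantitative form of the fact that extreme functionals have modulus one on spear vectors. The argument for (ii) is that of [1], arranged so that both parts follow from the same formula.

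**Section 3 proves Theorem B** directly for the norm $\|x\|+|\varphi(x)|$, where $\varphi$ is any nonzero functional.

**Section 4**, which is not needed for Theorems A and B, proves the following.

**Theorem C.** *Let $X$ be infinite-dimensional with the super ADP. Then:*

*(a) $X$ is not strongly regular;*

*(b) $X$ does not embed isomorphically into a space with an unconditional basis;*

*(c) the norm of $X$ is octahedral, and in particular $2$-rough.*

These statements answer Questions 6.2, 6.4 and 6.1 of [1], respectively, and to my knowledge they are new. The best previous result towards (b), due to Ribeiro and Rodríguez-Vidanes [8], is that $X$ has no $K$-unconditional basis with $K<3/2$.

## 2. Proof of Theorem A

We use a textbook fact, whose proof we include.

**Choquet's lemma.** *If $f$ is an extreme point of $B_{X^*}$, then every relative weak\* neighbourhood $V$ of $f$ contains a slice.*

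*Proof.* We may assume that $V\ne B_{X^*}$ and that $V$ is cut out by finitely many open half-spaces. Then $B_{X^*}\setminus V$ is a finite union of weak\* compact convex sets. Its convex hull is therefore weak\* compact, and it misses $f$ because $f$ is extreme. Separate $f$ from this hull by an element of $S_X$. ∎

**Proof of Theorem A.** Let $S=S(x,\delta)$ be a slice, and let $U\subset B_X$ be an open set meeting $S_X$. For $0<\varepsilon<\delta$, the super ADP gives $u\in U$, $\theta\in\mathbb T$ and $g\in B_{X^*}$ with
$$\operatorname{Re}g(x)+\operatorname{Re}g(\theta u)>2-\varepsilon.$$
Both summands exceed $1-\varepsilon$, so $g\in S$ and $|g(u)|>1-\varepsilon$. Thus
$$\sup\{|g(u)|:g\in S,\ u\in U\}=1.\tag{1}$$

*Part (ii).* The set $U=\{u\in B_X:|f(u)|<\varepsilon\}$ meets $S_X$, since $\dim X\ge2$. So (1) gives $\sup_{g\in S}\|g-f\|\ge1-\varepsilon$ for every $\varepsilon>0$.

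*Part (i).* Fix an extreme point $f$ of $B_{X^*}$. Let $U\subset B_X$ be an open set meeting $S_X$, and let $z\in U$ and $\varepsilon>0$. By Choquet's lemma, $|g(z)|<|f(z)|+\varepsilon$ for all $g$ in some slice $S$. Hence
$$|g(u)|\le |f(z)|+\varepsilon+\operatorname{diam}U\qquad(g\in S,\ u\in U).$$
Comparing with (1) and letting $\varepsilon\to0$, we obtain
$$\boxed{\operatorname{diam}U\ge1-|f(z)|.}\tag{2}$$

Take $z\in S_X\cap\ker f$. By (2), all its weak neighbourhoods in $B_X$ have diameter at least $1$. So $X$ is infinite-dimensional, and therefore every nonempty open subset of $B_X$ meets $S_X$.

Now consider the closed bounded convex set
$$C=\{z\in B_X:|f(z)|\le\tfrac12\}.$$
Let $W$ be a nonempty relatively weakly open subset of $C$. The set $U=\{z\in W:|f(z)|<\frac12\}$ is open in $B_X$. It is nonempty, since it contains $tw$ for $w\in W$ and $t<1$ close to $1$. By (2),
$$\operatorname{diam}W\ge\operatorname{diam}U\ge\tfrac12.$$
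Thus $C$ has no point of continuity. ∎

## 3. Proof of Theorem B

Like both proofs in [1], we use Shvydkoy's characterization [9, Lemma 3]: $X$ has the Daugavet property if and only if $\sup_{u\in U}\|x+u\|=2$ for every $x\in S_X$ and every nonempty open $U\subset B_X$.

When $\|x+u\|$ is close to $2$, a functional norming $x+u$ almost norms both $x$ and $u$. So the condition can be rescaled: for all nonzero $x,y$ there is a net $y_\alpha\to y$ weakly with
$$\|y_\alpha\|\to\|y\|\quad\text{and}\quad\|x+y_\alpha\|\to\|x\|+\|y\|.$$

Let $X$ have the Daugavet property, fix $0\ne\varphi\in X^*$, and define the equivalent norm
$$N(x)=\|x\|+|\varphi(x)|.$$

*The norm $N$ has the super ADP.* Let $N(x)=N(y)=1$. Choose $\theta\in\mathbb T$ with $|\varphi(x+\theta y)|=|\varphi(x)|+|\varphi(y)|$, and take the net above for the pair $\bar\theta x,\ y$. Since $\varphi(y_\alpha)\to\varphi(y)$, we have $N(y_\alpha)\to1$ and $N(x+\theta y_\alpha)\to2$. The vectors $y_\alpha/N(y_\alpha)$ eventually lie in every weak neighbourhood of $y$ in the new ball. This proves the super ADP.

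*The norm $N$ fails the Daugavet property.* Take $x$ with $N(x)=1$ and $a=|\varphi(x)|>0$. The set $\{u:N(u)\le1,\ |\varphi(x+u)|<a/2\}$ is open in the new ball and contains $-x$. On this set,
$$N(x+u)\le\|x\|+\|u\|+a/2\le(1-a)+1+a/2=2-a/2.\qquad∎$$

## 4. Three questions from [1]: proof of Theorem C

Throughout this section, $X$ is infinite-dimensional and has the super ADP.

By the Krein–Milman theorem and Choquet's lemma, the set $E$ of extreme points of $B_{X^*}$ has two properties.

- **(P1)** $\|x\|=\sup_{g\in E}\operatorname{Re}g(x)$ for all $x\in X$.
- **(P2)** Every nonempty relatively weak\* open $V\subset E$ contains $\{g\in E:\operatorname{Re}g(x)>1-\delta\}$ for some $x\in S_X$ and $\delta>0$.

By (P1), the functional $g$ in the proof of (1) may be chosen in $E$. With (P2), this gives
$$\sup\{|g(u)|:g\in V,\ u\in U\}=1\tag{3}$$
for all nonempty open $V\subset E$ and $U\subset B_X$.

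### (a) Strong regularity

A space is *strongly regular* if every nonempty closed bounded convex set has convex combinations of slices of arbitrarily small diameter. We show that the set $C$ of Section 2 violates this.

Let $W_1,\dots,W_n$ be nonempty relatively weakly open subsets of $C$, and let $\lambda_i\ge0$ have sum $1$. As before, the sets $U_i=W_i\cap\{|f|<\frac12\}$ are nonempty and open in $B_X$. Pick $z_i\in U_i$. The open set
$$V_0=\{g\in E:|g(z_i)|<\tfrac12\text{ for all }i\}$$
contains $f$. By (3), we can choose $u_i\in U_i$ successively so that each open set
$$V_i=\{g\in V_{i-1}:|g(u_i)|>\tfrac34\}$$
is nonempty.

For $g\in V_n$ we have $\sum_i\lambda_i|g(u_i-z_i)|\ge\frac14$. Taking real or imaginary parts, we find signs $\sigma_i=\pm1$ with
$$\Big\|\sum_i\sigma_i\lambda_i(u_i-z_i)\Big\|\ge\tfrac18.$$
This vector is a difference of two points of $\sum_i\lambda_iW_i$. So that set has diameter at least $\frac18$. ∎

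### (b) Unconditional bases

Suppose $X$ embeds in a space $Z$ with an unconditional basis $(e_n)$. Let $e_n^*$ be the coordinate functionals and $P_m$ the partial sum projections. After renorming $Z$, we may assume that the basis is $1$-unconditional and that $\|x\|\le\|x\|_Z\le M\|x\|$ on $X$.

**A norming set in $Z^*$.** Consider the weak\* compact sets $L\subset B_{Z^*}$ such that $\|x\|=\max_{g\in L}\operatorname{Re}g(x)$ for all $x\in X$. By Hahn–Banach, $\{g\in B_{Z^*}:g|_X\in B_{X^*}\}$ is such a set. By compactness and Zorn's lemma, there is a minimal one, $L$.

This set satisfies (P1). It also satisfies (P2), because removing a nonempty open subset destroys the norming property. So (3) holds with $L$ in place of $E$.

**A family of seminorms.** For $g\in L$ and $u\in Z$, put
$$p_g(u)=\sum_n|g(e_n)e_n^*(u)|.$$
Then $|g(u)|\le p_g(u)\le\|u\|_Z$, and $g\mapsto p_g(u)$ is weak\* lower semicontinuous.

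Fix $\varepsilon=\frac18$. For $z\in X$, choose $m$ with $\|z-P_mz\|_Z<\varepsilon/4$, and set
$$O_z=\{v\in X:\|P_mv\|_Z<\varepsilon/4\}.$$
This is a balanced weakly open neighbourhood of $0$. Splitting the sum defining $p_g$ at $m$ gives
$$p_g(z+v)\ge p_g(z)+p_g(v)-\varepsilon\qquad(g\in L,\ v\in O_z).\tag{4}$$

**Growth.** Call $r$ *reachable* if, for every nonempty open $V\subset L$ and every weak neighbourhood $O$ of $0$ in $X$, there are $g\in V$ and $u\in O\cap B_X$ with
$$p_g(u)>r\quad\text{and}\quad|g(u)|>1-\varepsilon.\tag{5}$$
By (3), $0$ is reachable. We show that if $r$ is reachable, then so is $r+\frac12$. This contradicts the bound $p_g\le M$ on $B_X$.

Let $V$ and $O$ be given. We may assume that $O$ is weakly open, convex and balanced. Choose $u_1\in O\cap B_X$ such that the open set
$$V_1=\{g\in V:(g,u_1)\text{ satisfies (5)}\}$$
is nonempty. Next choose $g\in V_1$ and $u_2\in O\cap O_{u_1}\cap B_X$ satisfying (5). Multiplying $u_2$ by an element of $\mathbb T$, we may assume that $g(u_2)/g(u_1)$ is a negative real number.

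Put $z=(u_1+u_2)/2\in O\cap B_X$. Then $|g(z)|<\varepsilon$, and $p_g(z)>r-\varepsilon$ by (4). So the open set
$$V_2=\{h\in V:|h(z)|<\varepsilon,\ p_h(z)>r-\varepsilon\}$$
is nonempty. By (3), there are $h\in V_2$ and $u\in O\cap(z+O_z)\cap B_X$ with $|h(u)|>1-\varepsilon$. Finally, (4) gives
$$p_h(u)\ge p_h(z)+|h(u-z)|-\varepsilon>r+1-4\varepsilon=r+\tfrac12.\qquad∎$$

### (c) Octahedrality

Let $\rho$ be the supremum of the real numbers $r$ such that, for every finite $F\subset X$, some $y\in B_X$ satisfies
$$\|x+y\|>\|x\|+r\qquad(x\in F).$$
Clearly $0\le\rho\le1$. The norm is *octahedral* when $\rho=1$. In that case, taking $F=\{\pm x/t\}$ and letting $t\downarrow0$ gives
$$\limsup_{h\to0}\frac{\|x+h\|+\|x-h\|-2\|x\|}{\|h\|}=2$$
for every $x$, which is $2$-roughness.

Suppose $\rho<1$. With $\theta$ uniformly distributed on $\mathbb T$, put
$$\rho'=\mathbb E\max\{\rho,\,1-|\theta-1|\}>\rho.$$
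Fix $\varepsilon>0$ with $\rho'-4\varepsilon>\rho$.

**Step 1: a gain on average.** We claim that for every compact $A\subset X$ there is $y\in B_X$ with
$$\mathbb E\|x+\theta y\|\ge\|x\|+\rho'-3\varepsilon\qquad(x\in A).\tag{6}$$

Let $G$ be a finite $\varepsilon$-net of $\mathbb TA$. The set
$$U=\{y\in B_X:\|x+y\|>\|x\|+\rho-\varepsilon\text{ for all }x\in G\}$$
is nonempty. It is open because the norm is weakly lower semicontinuous. Each set
$$D_x=\{y\in B_X:\max_{\omega\in\mathbb T}\|x+\omega y\|>\|x\|+1-\varepsilon\}$$
is open for the same reason. It is dense by (1), applied to a slice on which $\operatorname{Re}g(x)>\|x\|-\varepsilon/2$.

Choose $y\in U\cap\bigcap_{x\in G}D_x$, and let $x\in A$. Approximating $\bar\theta x$ and $x$ by points of $G$, we find $\omega\in\mathbb T$, depending only on $x$, such that
$$\|x+\theta y\|\ge\|x\|+\max\{\rho,\,1-|\theta-\omega|\}-3\varepsilon\qquad(\theta\in\mathbb T).$$
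Integrating proves (6).

**Step 2: concentration.** Let $F\subset X$ be finite and nonempty, and let $n>4|F|/\varepsilon^2$. Choose $y_1,\dots,y_n$ successively, taking $y_k$ from (6) with
$$A=\{nx:x\in F\}+\mathbb Ty_1+\dots+\mathbb Ty_{k-1}.$$
Let $\theta_1,\dots,\theta_n$ be independent and uniform on $\mathbb T$, and put $y=\frac1n\sum_k\theta_ky_k\in B_X$. Integrating out $\theta_n,\dots,\theta_1$ in turn gives
$$\mathbb E\|x+y\|\ge\|x\|+\rho'-3\varepsilon\qquad(x\in F).$$

Changing one $\theta_k$ changes $\|x+y\|$ by at most $2/n$. So the $n$ martingale differences of this random variable are bounded by $2/n$, and its variance is at most $4/n$. By Chebyshev's inequality,
$$\mathbb P\big(\|x+y\|\le\|x\|+\rho'-4\varepsilon\big)\le\frac4{n\varepsilon^2}<\frac1{|F|}.$$
Hence some value of $y$ satisfies $\|x+y\|>\|x\|+\rho'-4\varepsilon$ for all $x\in F$. Since $F$ was arbitrary, $\rho\ge\rho'-4\varepsilon>\rho$, a contradiction. ∎
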